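\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{McMullen's problem for random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen asked how many points in dimension $d$ can be brought into convex position by a projective transformation. In the worst case the answer lies between $2d+1$ and about $5d/2$. We solve the problem for independent uniform points of the projective space. There is a sharp threshold at $\frac{\sqrt\pi}{4}d^{3/2}(\log d/\log\log d)^{1/2}$. More generally, we find the threshold for the existence of a $k$-neighborly projective image, for all $k=o(d)$.

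Dually, we show that Gaussian points in $\R^d$ acquire a Radon partition with tolerance $t=o(d)$ when their number exceeds $d$ by an explicit amount of order $d^{2/3}t^{1/3}$, up to logarithms. We also determine the asymptotic maximal number of facets of a cone in a random conical tessellation.

The proofs identify how far the largest cones of the tessellation extend simultaneously in many directions.
\end{abstract}
\maketitle

\section{Main results}

\subsection{Introduction}
Let $y_1,\ldots,y_n\in\R^d$ be in general position. The hyperplanes $y_i^\perp$ generate a \emph{conical tessellation}, whose cones are those sets
\[
D_\eps=\{u\in\R^d:\eps_i\ip{y_i}{u}\ge0\text{ for all }i\},\qquad \eps\in\{\pm1\}^n,
\]
that differ from $\{0\}$. By Schl\"afli's formula there are $C(n,d)=2\sum_{i<d}\binom{n-1}{i}$ of them, and on average they have at most $2d$ facets; see \cite{CE,HS}. This paper is concerned with the cones that have the most faces.

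The question whether some cone has all $n$ possible facets is a form of \emph{McMullen's problem}. A projective transformation is \emph{permissible} for a point set if it sends none of the points to infinity. McMullen asked for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\R^d$ can be mapped onto the vertices of a convex polytope by such a transformation. The bounds
\[
2d+1\le\nu(d)<2d+\lceil (d+1)/2\rceil
\]
are due to Larman \cite{La} and Ram\'irez Alfons\'in \cite{RA}, and Larman conjectured that the lower bound is exact. Garc\'ia-Col\'in and Larman \cite{GL} extended the problem to $k$-neighborly polytopes. Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR} studied the largest attainable number of vertices when convex position is out of reach. By Gale duality, these are also questions about Radon partitions that survive the deletion of points.

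All this work deals with the worst configuration. For random configurations much is known about a fixed cone or partition, or a uniformly chosen one \cite{CE,DT,HS,FNP,Ka}. White \cite{Wh} studies Radon partitions of Gaussian points and restates Larman's problem in that setting in his Section~4.1. McMullen's problem, however, asks for the best of exponentially many cones. To our knowledge, not even the order of magnitude of the answer was known for random points. We determine it together with the leading constant.

\subsection{Random conical tessellations: Neighborly cones}
Write $[n]=\{1,\ldots,n\}$. Given $y_1,\ldots,y_n\in\R^d$ and $\eps\in\{\pm1\}^n$, we call $S\subseteq[n]$ \emph{exposed} if there is $w\in\R^d$ with
\[
\ip{y_i}{w}=0\quad(i\in S),\qquad \eps_i\ip{y_i}{w}>0\quad(i\notin S).
\]
The sign vector $\eps$ is \emph{$k$-neighborly} if all sets with at most $k$ elements are exposed. For $k=1$ this says that $D_\eps$ has $n$ facets. The property is inherited by subconfigurations.

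Let $Y_1,Y_2,\ldots$ be independent standard Gaussian vectors in $\R^d$. Denote by $\nu_k^*(d)$ the largest $n$ for which $Y_1,\ldots,Y_n$ admit a $k$-neighborly sign vector, and put
\[
n(d,k):=\frac{\sqrt\pi}{4}\,\frac{d^{3/2}}{k^{1/2}}\left(\frac{\log(d/k)}{\log\log(d/k)}\right)^{1/2}.
\]

\begin{theorem}\label{thm:neigh}
Let $d\to\infty$ and let $k=k(d)\ge1$ satisfy $k/d\to0$. Then $\nu_k^*(d)/n(d,k)\to1$ in probability.
\end{theorem}

The solution of McMullen's problem for random points is a direct consequence. The uniform distribution on the projective space is, in an affine chart, the standard Cauchy distribution on $\R^d$.

\begin{corollary}
Let $k$ be as in Theorem~\ref{thm:neigh} and let $n\sim\theta\, n(d,k)$ with $\theta>0$. Consider $n$ independent uniform points of the $d$-dimensional projective space. The probability that a permissible transformation maps them onto the vertices of a $k$-neighborly polytope tends to $1$ if $\theta<1$, and to $0$ if $\theta>1$. In particular, the threshold for convex position is $\frac{\sqrt\pi}{4}d^{3/2}(\log d/\log\log d)^{1/2}$.
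\end{corollary}

\begin{proof}
Represent the points by Gaussian vectors $Y_i\in\R^{d+1}$. Suppose that $w^\perp$ is sent to infinity, and let $\eps_i$ be the sign of $\ip{Y_i}{w}$. The convex hull of the images is affinely equivalent to a cross-section of $\pos\{\eps_1Y_1,\ldots,\eps_nY_n\}$, so the vertex sets of its proper faces are the exposed sets. Now apply Theorem~\ref{thm:neigh} and note that $n(d+1,k)\sim n(d,k)$.
\end{proof}

\subsection{Gaussian points: Radon partitions with tolerance}
A partition $A\cup B$ of a finite set in $\R^d$ is a \emph{Radon partition with tolerance $t$} if
\[
\conv(A\setminus S)\cap\conv(B\setminus S)\ne\emptyset\qquad\text{whenever }\#S\le t.
\]
Larman \cite{La} proved that any $2d+3$ points have such a partition for $t=1$. For general $t$, Sober\'on and Strausz \cite{SS} showed that $(t+1)(d+1)+1$ points suffice, and Sober\'on \cite{So} improved on this for large $t$ by choosing the partition at random. A uniformly random partition needs about $2d$ points even to be a Radon partition, by Schl\"afli's formula. The next theorem shows that for Gaussian points the best partition needs only $(1+o(1))d$, and it gives the second-order term.

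Let $X_1,X_2,\ldots$ be independent standard Gaussian points in $\R^d$. Denote by $N_t(d)$ the least $N$ such that $X_1,\ldots,X_N$ have a Radon partition with tolerance $t$, and put
\[
m(d,t):=\left(\frac{24}{\pi}\,d^2t\,\frac{\log\log(d/t)}{\log(d/t)}\right)^{1/3}.
\]

\begin{theorem}\label{thm:radon}
Let $d\to\infty$ and let $t=t(d)\ge1$ satisfy $t/d\to0$. Then $(N_t(d)-d)/m(d,t)\to1$ in probability.
\end{theorem}

\subsection{Random conical tessellations: Maximal number of facets}
We turn to the random counterpart of the problem studied in \cite{GMR}. Let $F(n,d)$ be the largest number of facets of a cone in the tessellation generated by $Y_1^\perp,\ldots,Y_n^\perp$. Throughout, $\xi$ is a standard normal variable.

\begin{theorem}\label{thm:facets}
Let $n/d\to\infty$ and $\log^4(n/d)\le d$. Then
\[
\frac{F(n,d)}{n\,\P(|\xi|\le h)}\to1\ \text{ in probability},\qquad\text{where }\ h=\frac{\sqrt\pi}{2}\,\frac{d^{3/2}\log(n/d)}{n\sqrt{\log\log(n/d)}}.
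\]
\end{theorem}

\begin{corollary}
If $n\sim d^c$ with $c>3/2$, then $F(n,d)$ is asymptotic in probability to $(c-1)\,d^{3/2}\log d/\sqrt{2\log\log d}$.
\end{corollary}

\begin{proof}
Here $h\to0$, and hence $\P(|\xi|\le h)\sim\sqrt{2/\pi}\,h$.
\end{proof}

\subsection{Remarks}
Our results settle the random versions of the problems above. They do not improve the worst-case bounds, and Larman's conjecture remains open. They show that typical configurations exceed the worst case by a factor $d^{1/2+o(1)}$.

The constants have the following informal explanation. Since $\log C(n,d)$ is close to $d\log(n/d)$ for $n\gg d$, the tessellation can afford a region that is missed by all hyperplanes although $d\log(n/d)$ of them are expected to hit it. The most efficient such region surrounds a point $u$ for which no $|\ip{Y_i}{u}|$ is small.

Several ingredients of the proofs are known from other contexts. The second moment method with a forbidden interval was used for symmetric perceptrons in \cite{APZ}. Gordon's escape theorem \cite{Go} was applied to sparse recovery in \cite{RV}. Nets combined with a separation margin appear in \cite{PV}, and Gale duality for Gaussian samples appears in \cite{FNP,Ka,Wh}.

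\subsection{Outline of the paper}
Section~\ref{sec:key} states two propositions on the faces of large cones and deduces Theorems~\ref{thm:neigh}, \ref{thm:radon} and~\ref{thm:facets} from them. The first proposition, which produces a large cone, is proved in Section~\ref{sec:exist}. The second, which excludes larger ones, is proved in Section~\ref{sec:non}.

\section{Faces of the largest cones}\label{sec:key}

All limits are taken along sequences of triples $(n,d,k)$ that satisfy
\begin{equation}\tag{A}
n/d\to\infty,\qquad 1\le k\le d/\log^4(n/d).
\end{equation}
Inequalities are claimed for all sufficiently late terms, and \emph{whp} means with probability tending to $1$. We write
\begin{equation}\label{eq:par}
a=\frac nd,\qquad \ell=\log a,\qquad \kappa=\sqrt{2\log\ell},\qquad r=\sqrt{\frac\pi2}\,\frac{\ell}{a\kappa}.
\end{equation}
Note that (A) implies $d\to\infty$ and $k\log(en/k)=o(d)$. Let $\bar Y=(Y_1+\ldots+Y_n)/n$.

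\begin{proposition}\label{prop:exist}
Assume {\rm(A)} and fix $\delta\in(0,1/4)$. Let $V_i=Y_i-b\bar Y$, where either $b=0$, or $b=1$ and $n\le d^2$. Then whp there are a unit vector $u$ and a sign vector $\eps$ with the following properties:
\begin{enumerate}
\item[(i)] $\ip{Y_i}{u}^2\le2(1+\delta)\ell$ for all $i\in[n]$.
\item[(ii)] Every $S\subseteq[n]$ with $\#S\le k$ and $\sum_{i\in S}\ip{Y_i}{u}^2\le(1-4\delta)^2r^2d$ is exposed for $V_1,\ldots,V_n$ and $\eps$.
\end{enumerate}
\end{proposition}

From now on $D_\eps$ refers to the vectors $Y_1,\ldots,Y_n$. We say that $D_\eps$ \emph{reaches} $S$ if it contains a non-zero vector orthogonal to all $Y_i$ with $i\in S$.

\begin{proposition}\label{prop:non}
Assume {\rm(A)} and fix $\delta\in(0,1/4)$. Then whp the following holds for all $\eps$ and all unit vectors $u\in D_\eps$. If $I\subseteq[n]$, $\#I\ge2d$ and
\[
|\ip{Y_i}{u}|\ge(1+2\delta)\,r\sqrt{d/k}\qquad\text{for all }i\in I,
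\]
then some $k$-element subset of $I$ is not reached by $D_\eps$.
\end{proposition}

\subsection{Uniform estimates for Gaussian samples}
Let $\mu$ be the standard Gaussian measure on $\R^d$, and let $M(F)=\#\{i\le n:Y_i\in F\}$. Let $\mathcal F$ consist of all intersections of two (open or closed) affine half-spaces, together with their complements.

\begin{lemma}\label{lem:reg}
Under {\rm(A)}, the following statements hold whp.
\begin{enumerate}
\item[(E1)] $|M(F)-n\mu(F)|\le4\sqrt{d\ell\max\{M(F),n\mu(F)\}}$ for all $F\in\mathcal F$.
\item[(E2)] For all $z>0$ and all $w$ with $|w|\le z/\ell$, at most $16d/\ell$ indices $i$ satisfy $|\ip{Y_i}{w}|>z$.
\item[(E3)] $\sum_{i\in S}\ip{Y_i}{w}^2\le(1+o(1))\,d\,|w|^2$, uniformly in $w$ and in sets $S$ with $\#S=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ bound the number of subsets that $\mathcal F$ cuts out of any $2n$ points. The relative Vapnik--Chervonenkis inequalities \cite[Theorem~5.1]{BBL} state that, with probability at least $1-8\Pi e^{-z/4}$,
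\[
|M(F)-n\mu(F)|\le\sqrt{z\max\{M(F),n\mu(F)\}}\qquad\text{for all }F\in\mathcal F.
\]
Sauer's lemma allows us to take $\Pi=2(2ea)^{2d+2}\le e^{3d\ell}$. The choice $z=16d\ell$ gives (E1).

The operator norm of a standard Gaussian $j\times d$ matrix exceeds $\sqrt j+\sqrt d+z$ with probability at most $e^{-z^2/2}$; see \cite[Theorem~II.13]{DS}. Take $j=k$ and $z=2\sqrt{k\log(en/k)}=o(\sqrt d)$. A union bound over the at most $(en/k)^k$ sets $S$ gives (E3).

Similarly, taking $j=d$ and $z=2\sqrt{d\ell}$, we see that whp $\sum_{i\in I}\ip{Y_i}{w}^2\le16d\ell|w|^2$ for all $w$ and all $I$ with $\#I\le d$. If such a set $I$ consists of indices counted in (E2), then $\#I\le16d/\ell$. Since $16d/\ell<d$, this proves (E2).
\end{proof}

In particular, (E1) gives $M(F)=(1+o(1))n\mu(F)$ uniformly over any family of sets in $\mathcal F$ on which $n\mu(F)/(d\ell)$ tends uniformly to infinity.

\subsection{Proof of Theorems~\ref{thm:neigh}, \ref{thm:radon} and~\ref{thm:facets}}
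The first two theorems rest on the following consequence of the propositions.

\begin{lemma}\label{lem:thr}
Let $k\ge1$, $k/d\to0$ and $n\sim\theta\,n(d,k)$ with $\theta>0$.
\begin{enumerate}
\item[(i)] If $\theta<1$, then whp each of the configurations $(Y_i)_{i\le n}$ and $(Y_i-\bar Y)_{i\le n}$ has a $k$-neighborly sign vector.
\item[(ii)] If $\theta>1$, then whp no $D_\eps$ reaches all $k$-element subsets of $[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof assuming Propositions~\ref{prop:exist} and~\ref{prop:non}]
We have $\ell\sim\frac12\log(d/k)$. Thus (A) holds, $n\le d^2$, and
\begin{equation}\label{eq:theta}
\frac{2k\ell}{r^2d}=\frac8\pi\,\frac{a^2k\log\ell}{d\ell}\longrightarrow\theta^2.
\end{equation}
If $\theta<1$, choose $\delta$ with $(1+\delta)\theta^2<(1-4\delta)^2$. By \eqref{eq:theta} and part (i) of Proposition~\ref{prop:exist}, part (ii) of that proposition applies to all sets with at most $k$ elements.

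If $\theta>1$, choose $\delta$ with $(1-\delta)\theta^2>(1+2\delta)^2$. We have
\[
n\,\P\big(\xi^2\ge2(1-\delta)\ell\big)=d\,a^{\delta+o(1)}.
\]
By (E1), for every unit vector $u$ at least $2d$ indices therefore satisfy $\ip{Y_i}{u}^2\ge2(1-\delta)\ell$. By \eqref{eq:theta}, they form a set $I$ to which Proposition~\ref{prop:non} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neigh}]
If $\eps$ is $k$-neighborly and $n>k$, then $D_\eps$ reaches all $k$-element sets. The claim follows from Lemma~\ref{lem:thr} and monotonicity in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Fix $\vartheta>0$, and let $m=\lfloor\vartheta\,m(d,t)\rfloor$ and $N=d+1+m$. Then $t/m\to0$, $N\sim d$ and $\log(m/t)\sim\frac23\log(d/t)$. It follows that
\begin{equation}\label{eq:dual}
N\sim\vartheta^{-3/2}\,n(m,t)\sim\vartheta^{-3/2}\,n(m+1,t).
\end{equation}
Let $\mathbf 1=(1,\ldots,1)\in\R^N$. By rotational invariance, the space
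\[
L=\Big\{\lambda\in\R^N:\sum_i\lambda_i=0,\ \sum_i\lambda_iX_i=0\Big\}
\]
is a uniformly distributed $m$-dimensional subspace of $\mathbf 1^\perp$. Encode a partition by a sign vector $\eps$. It has tolerance $t$ if and only if for every $t$-element set $S$ there is a non-zero $\lambda\in L$ that vanishes on $S$ and satisfies $\eps_i\lambda_i\ge0$ for all $i$.

For Gaussian vectors $Y_1,\ldots,Y_N\in\R^m$, the space $\{(\ip{Y_i-\bar Y}{w})_{i\le N}:w\in\R^m\}$ has the same distribution as $L$. If $\vartheta>1$, then \eqref{eq:dual} and Lemma~\ref{lem:thr}(i) show that whp there is a partition with tolerance $t$.

For Gaussian vectors $Y_1,\ldots,Y_N\in\R^{m+1}$, the space $\{(\ip{Y_i}{w})_{i\le N}:w\in\R^{m+1}\}\cap\mathbf 1^\perp$ also has the same distribution as $L$. In this representation, a partition with tolerance $t$ yields a cone that reaches all $t$-element sets. If $\vartheta<1$, then by \eqref{eq:dual} and Lemma~\ref{lem:thr}(ii) whp there is no such cone. Since adding points preserves tolerance, the theorem follows.
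\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
Condition (A) holds with $k=1$, and $h=r\sqrt d$. Put $f=n\P(|\xi|\le h)$. Up to a constant factor, $f$ is at least $\min\{n,d^{3/2}\ell/\kappa\}$, so $f/(d\ell)\to\infty$. The function $z\mapsto\P(|\xi|\le z)$ is concave on $[0,\infty)$ and vanishes at $0$. Hence (E1) gives, for all unit vectors $u$,
\begin{align*}
\#\{i:|\ip{Y_i}{u}|\le(1-4\delta)h\}&\ge(1-4\delta-o(1))f,\\
\#\{i:|\ip{Y_i}{u}|\le(1+2\delta)h\}&\le(1+2\delta+o(1))f.
\end{align*}
For the pair $u,\eps$ from Proposition~\ref{prop:exist} with $b=0$, every index counted in the first line defines a facet of $D_\eps$. Thus $F(n,d)\ge(1-4\delta-o(1))f$ whp.

Conversely, let $u$ be a unit vector in an arbitrary cone. By Proposition~\ref{prop:non}, fewer than $2d=o(f)$ facets of this cone belong to indices not counted in the second line. Thus $F(n,d)\le(1+2\delta+o(1))f$ whp. As $\delta$ is arbitrary, the proof is complete.
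\end{proof}

\section{Existence of a large cone: Proof of Proposition~\ref{prop:exist}}\label{sec:exist}

We look for a unit vector $u$ such that all $\ip{Y_i}{u}$ lie in the set
\[
A=\{x\in\R:\eta\le|x|\le H\},\qquad \eta=(1-\delta)\kappa r,\qquad H=\sqrt{2(1+\delta)\ell}.
\]
Such a vector will be called \emph{admissible}. It has property (i) of the proposition. Let $p=\P(\xi\in A)$. By \eqref{eq:par},
\begin{equation}\label{eq:tails}
\P(|\xi|<\eta)\le(1-\delta)\ell/a,\qquad \P(|\xi|>H)\le a^{-1-\delta}.
\end{equation}
In particular, $p\to1$.

\subsection{The second moment}
Let $Z$ be the normalized spherical measure of the set of admissible vectors, so that $\E Z=p^n$.

\begin{lemma}\label{lem:second}
We have $\E Z^2\le(1+o(1))p^{2n}$.
\end{lemma}

\begin{proof}
For standard normal variables $\xi,\xi'$ with correlation $\rho$, let $c(\rho)$ be the covariance of the indicators of $\{\xi\in A\}$ and $\{\xi'\in A\}$. Then
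\begin{equation}\label{eq:ratio}
p^{-2n}\,\E Z^2=\E\big(1+c(\rho)/p^2\big)^n,
\end{equation}
where $\rho$ is now the first coordinate of a uniform unit vector in $\R^d$. Since $A$ is symmetric, the Hermite expansion of its indicator gives $c(\rho)=\sum_{j\ge1}c_j\rho^{2j}$ with $c_j\ge0$. Define $\rho_0>0$ by $1-\rho_0^2=a^{-2+\delta}$.

First consider $|\rho|>\rho_0$. The variable $1-\rho^2$ has the beta distribution with parameters $(d-1)/2$ and $1/2$, which stochastically dominates the one with parameters $(d-1)/2$ and $1$. Therefore
\[
\P(|\rho|>\rho_0)\le\exp\big(-(1-\delta/2)(d-1)\ell\big).
\]
Since $c(\rho)\le p-p^2$, the integrand in \eqref{eq:ratio} is at most $p^{-n}$. By \eqref{eq:tails}, this is at most $\exp((1-\delta+o(1))d\ell)$. So this range contributes $o(1)$.

For $|\rho|\le\rho_0$ we have $c(\rho)\le\rho^2c(\rho_0)/\rho_0^2$. Passing to complements and bounding the bivariate normal density by its maximum, we get, for correlation $\rho_0$,
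\[
c(\rho_0)\le\P(\xi\notin A,\ \xi'\notin A)\le2a^{-1-\delta}+\frac{(2\eta)^2}{2\pi\sqrt{1-\rho_0^2}}\le2a^{-1-\delta}+\ell^2a^{-1-\delta/2}.
\]
Hence $\chi:=a\,c(\rho_0)/(p\rho_0)^2\to0$, and the integrand is at most $\exp(\chi d\rho^2)$. The even moments of $\sqrt d\,\rho$ are bounded by those of $\xi$. So this range contributes at most $(1-2\chi)^{-1/2}=1+o(1)$.
\end{proof}

\subsection{The cone around an admissible vector}
Call an admissible vector $u$ \emph{good} if property (ii) of the proposition holds with $\eps_i$ equal to the sign of $\ip{Y_i}{u}$.

We use Gordon's escape theorem \cite{Go} in the following form. Let $T$ be a non-empty compact subset of the unit sphere in $\R^n$. Put $w(T)=\E\max_{\lambda\in T}\ip{g}{\lambda}$, where $g$ is standard Gaussian in $\R^n$. If $G$ is a standard Gaussian $j\times n$ matrix, then
\begin{equation}\label{eq:gordon}
\P\Big(\min_{\lambda\in T}|G\lambda|\le\sqrt{j-1}-w(T)-z\Big)\le e^{-z^2/2},\qquad z>0.
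\end{equation}

\begin{lemma}\label{lem:good}
For a fixed unit vector $u$, we have $\P(u\text{ is good}\mid u\text{ is admissible})\to1$.
\end{lemma}

\begin{proof}
By rotational invariance we may take $u=e_d$. Write $Y_i=(G_i,x_i)$ with $G_i\in\R^{d-1}$, and let $G$ be the matrix with columns $G_i$. Under the conditioning, $G$ is standard Gaussian and independent of the $x_i$. The $x_i=\eps_ih_i$ are independent and symmetric. The variables $h_i=|x_i|$ take values in $[\eta,H]$ and have a density bounded by $1$.

Put $B=(1-4\delta)r\sqrt d$. Let $T$ be the set of unit vectors $\lambda\in\R^n$ for which there is a set $S$ with $\#S\le k$ such that
\begin{equation}\label{eq:T}
\eps_i\lambda_i\ge0\quad(i\notin S),\qquad\sum_{i\notin S}|\lambda_i|h_i\le(1+\delta)B.
\end{equation}
The set $T$ is compact and independent of $G$. Every $\lambda\in T$ satisfies
\begin{equation}\label{eq:l1}
\sum_i|\lambda_i|\le\sqrt k+(1+\delta)B/\eta\le\sqrt d.
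\end{equation}

\emph{Step 1: The width of $T$.} Put $\tau=(1+\delta)\kappa/\eta$. Then $1/\tau\le r$ and $\tau(1+\delta)B\le(1-\delta)\sqrt d$. For $i\notin S$ we use $\eps_ig_i\le\tau h_i+(\eps_ig_i-\tau h_i)_+$. Together with \eqref{eq:T} and the Cauchy--Schwarz inequality, this gives, for all $\lambda\in T$,
\[
\ip{g}{\lambda}\le\max_{\#S=k}\Big(\sum_{i\in S}g_i^2\Big)^{1/2}+(1-\delta)\sqrt d+\Big(\sum_{i=1}^n(\eps_ig_i-\tau h_i)_+^2\Big)^{1/2}.
\]
By Gaussian concentration, the first term has expectation $O(\sqrt{k\log(en/k)})=o(\sqrt d)$. Taking the expectation over both $g$ and the $x_i$, the square of the last term has mean at most
\[
n\int_\eta^\infty\E(\xi-\tau x)_+^2\,dx=\frac{n}{3\tau}\,\E(\xi-\tau\eta)_+^3\le nr\,e^{-(\tau\eta)^2/2}=nr\,\ell^{-(1+\delta)^2}\le d\,\ell^{-2\delta}.
\]
In the last step we used $nr\le d\ell$. By Markov's inequality, whp over the $x_i$ we have $w(T)\le(1-\delta+o(1))\sqrt d$. Now \eqref{eq:gordon} shows that whp
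\begin{equation}\label{eq:escape}
|G\lambda|\ge\tfrac12\delta\sqrt d\qquad\text{for all }\lambda\in T.
\end{equation}

\emph{Step 2: The sample mean.} Write $\bar Y=(\bar G,\bar x)$. Whp $|\bar G|\le2\sqrt{d/n}$. If $b=1$, then $a\le d$ and hence $\eta\sqrt n\to\infty$. Since $\E\bar x^2\le2/n$, in both cases whp $|b\bar x|\le\delta\eta/3$.

\emph{Step 3: Exposed sets.} Suppose that the events from Steps 1 and 2 occur. Let $\#S\le k$ and $\sum_{i\in S}x_i^2\le B^2$, and assume that $S$ is not exposed. By Motzkin's transposition theorem there is a unit vector $\lambda$ with $\sum_i\lambda_iV_i=0$ and $\eps_i\lambda_i\ge0$ for $i\notin S$. The last coordinate of this relation is $\sum_i\lambda_i(x_i-b\bar x)=0$, and therefore
\[
(1-\delta/3)\sum_{i\notin S}|\lambda_i|h_i\le(1+\delta/3)\sum_{i\in S}|\lambda_i|h_i\le(1+\delta/3)B.
\]
It follows that $\lambda\in T$. The remaining coordinates give $G\lambda=b\bar G\sum_i\lambda_i$. By \eqref{eq:l1}, we obtain $|G\lambda|\le2d/\sqrt n=o(\sqrt d)$, which contradicts \eqref{eq:escape}.
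\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $Z'\le Z$ be the normalized spherical measure of the set of good vectors. Lemma~\ref{lem:good} gives $\E Z'=(1-o(1))p^n$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:second},
\[
\P(Z'>0)\ge\frac{(\E Z')^2}{\E Z^2}\longrightarrow1.\qedhere
\]
\end{proof}

\section{Absence of larger cones: Proof of Proposition~\ref{prop:non}}\label{sec:non}

We first show that no cone extends by more than $r$ in many independent directions. Put
\[
J=\lfloor\ell/(\log\ell)^2\rfloor,\qquad R=200\,\ell/a,\qquad s=(1+\delta)r,
\]
and note that $R/r=O(\kappa)$. A tuple $P=(p_1,\ldots,p_J)$ of points in $\R^d$ is called \emph{spread} if $p_j=u+v_j$ for some unit vector $u$, where
\[
v_j\perp u,\qquad |v_j|\le R,\qquad \operatorname{dist}\big(v_j,\lin\{v_1,\ldots,v_{j-1}\}\big)\ge s\qquad(1\le j\le J).
\]
For any $J$-tuple $P$ and any $z>0$, define
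\[
\Sigma(P,z)=\Big\{y\in\R^d:\max_j\ip{y}{p_j}>z,\ \min_j\ip{y}{p_j}<-z\Big\}.
\]
This is the set of normals of hyperplanes that separate $P$ with margin $z$.

\subsection{Separating a spread tuple}

\begin{lemma}\label{lem:sep}
Every spread tuple $P$ satisfies $\mu(\Sigma(P,2r))\ge(1+\delta/2)\,\ell/a$.
\end{lemma}

\begin{proof}
Let $Y$ have distribution $\mu$, and put $W_j=\ip{Y}{v_j}$ and $x=(1-\delta/4)\kappa$. We claim that whp, uniformly in $P$,
\begin{equation}\label{eq:range}
\max_j|W_j|\le\ell R\qquad\text{and}\qquad\max_jW_j-\min_jW_j\ge2xs.
\end{equation}
The first inequality fails with probability at most $Je^{-\ell^2/2}$. If it holds and the second fails, then all $W_j$ lie in one of $O(\ell R/s)=O(\ell\kappa)$ deterministic intervals of length $(2x+1)s$. Given $W_1,\ldots,W_{j-1}$, the variable $W_j$ is normal with variance at least $s^2$. So a fixed interval of this length contains all $W_j$ with probability at most
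\[
\P\big(|\xi|\le x+\tfrac12\big)^J\le\exp\big(-J\,\ell^{-(1-\delta/4)^2+o(1)}\big)\le\exp(-\ell^{\delta/4}).
\]
A union bound over the intervals proves \eqref{eq:range}.

The standard normal variable $\ip{Y}{u}$ is independent of the $W_j$. We have $Y\in\Sigma(P,2r)$ if and only if
\[
2r-\max_jW_j<\ip{Y}{u}<-2r-\min_jW_j.
\]
On the event \eqref{eq:range}, this interval has length at least $2xs-4r$, and its endpoints are bounded by $\ell R+2r=o(1)$ in absolute value. Using \eqref{eq:par}, we obtain
\[
\mu(\Sigma(P,2r))\ge(1-o(1))\frac{2xs-4r}{\sqrt{2\pi}}=(1-o(1))\Big(1-\frac\delta4\Big)(1+\delta)\frac\ell a.
\]
Since $(1-\delta/4)(1+\delta)>1+\delta/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nospread}
Whp no cone $D_\eps$ contains all points of a spread tuple.
\end{lemma}

\begin{proof}
Put $\omega=r/\ell$. Choose an $\omega$-net $\mathcal N_0$ of the unit sphere with at most $(3/\omega)^d$ points. Choose an $\omega$-net $\mathcal N_1$ of the ball of radius $2R$ about the origin with at most $(1+4R/\omega)^d\le\ell^{2d}$ points. Let $\mathcal Q$ be the set of tuples $Q=(q_0+z_1,\ldots,q_0+z_J)$ with $q_0\in\mathcal N_0$ and $z_j\in\mathcal N_1$ that satisfy
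\[
\mu(\Sigma(Q,r))\ge(1+\delta/3)\,\ell/a.
\]
Since $1/\omega=O(a\kappa)$ and $J\log\ell=o(\ell)$, we have $\#\mathcal Q\le\exp((1+o(1))d\ell)$.

A binomial variable with mean at least $\Lambda\ge d$ is at most $d$ with probability at most $e^{-\Lambda}(e\Lambda/d)^d$. Take $\Lambda=(1+\delta/3)d\ell$. Then this bound equals $\exp(-(1+\delta/3-o(1))d\ell)$, and a union bound shows that whp
\begin{equation}\label{eq:many}
M(\Sigma(Q,r))>d\qquad\text{for all }Q\in\mathcal Q.
\end{equation}

Assume that \eqref{eq:many} and (E2) hold, and that the spread tuple $P$ lies in some $D_\eps$. Choose $q_0\in\mathcal N_0$ with $|q_0-u|\le\omega$. Since $|p_j-q_0|\le2R$, there are points $q_j\in q_0+\mathcal N_1$ with $|p_j-q_j|\le\omega$. Let $Q=(q_1,\ldots,q_J)$. By Lemma~\ref{lem:sep},
\[
\mu(\Sigma(Q,r))\ge\mu(\Sigma(P,2r))-J\,\P(|\xi|>\ell)\ge(1+\delta/3)\,\ell/a,
\]
so $Q\in\mathcal Q$.

For each $i$, the numbers $\ip{Y_i}{p_1},\ldots,\ip{Y_i}{p_J}$ are all non-negative or all non-positive. Hence $Y_i\in\Sigma(Q,r)$ forces $|\ip{Y_i}{p_j-q_j}|>r$ for some $j$. By (E2), this happens for at most $16Jd/\ell\le d$ indices $i$, contrary to \eqref{eq:many}.
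\end{proof}

\subsection{Constructing a spread tuple from faces}

\begin{proof}[Proof of Proposition~\ref{prop:non}]
Assume that (E1)--(E3) and the conclusion of Lemma~\ref{lem:nospread} hold. Let $\eps$, $u$ and $I$ be as in the proposition, and suppose that $D_\eps$ reaches all $k$-element subsets of $I$. We shall find a spread tuple in $D_\eps$, which is a contradiction.

Let $y\in D_\eps\setminus\{0\}$ form the angle $\varphi$ with $u$. The wedge $\{z:\ip{z}{u}>0>\ip{z}{y}\}$ has Gaussian measure $\varphi/(2\pi)$ and contains no $Y_i$. By (E1), $\varphi\le32\pi\ell/a$. So a positive multiple of $y$ has the form
\begin{equation}\label{eq:chart}
u+v,\qquad v\perp u,\quad|v|\le R.
\end{equation}

Suppose that $j\le J$ and that $v_1,\ldots,v_{j-1}$ have been constructed. Let $E$ be their linear hull, with $E=\{0\}$ for $j=1$. Apply (E2) with $z=\ell$ to the vectors of an orthonormal basis of $E$. For all but $16Jd/\ell\le d$ indices $i$, the projection of $Y_i$ onto $E$ then has length at most $\ell\sqrt J\le\ell^{3/2}$. Since $\#I\ge2d\ge d+k$, we can choose a $k$-element set $S\subseteq I$ of such indices.

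The cone $D_\eps$ reaches $S$. By \eqref{eq:chart}, it contains a point $u+v_j$ with $v_j\perp u$, $|v_j|\le R$ and $\ip{Y_i}{u+v_j}=0$ for all $i\in S$. Write $v_j=e+w$ with $e\in E$ and $w\perp E$. For $i\in S$,
\[
|\ip{Y_i}{w}|\ge|\ip{Y_i}{u}|-|\ip{Y_i}{e}|\ge(1+2\delta)\,r\sqrt{d/k}-R\,\ell^{3/2}.
\]
By (A), we have $R\ell^{3/2}/(r\sqrt{d/k})=O(\kappa\ell^{-1/2})=o(1)$. Summing squares over $S$ and using (E3), we get
\[
\operatorname{dist}(v_j,E)=|w|\ge(1+2\delta-o(1))\,r\ge s.
\]
After $J$ steps, $(u+v_1,\ldots,u+v_J)$ is a spread tuple in $D_\eps$. This completes the proof.
\end{proof}

\end{document}
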